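# Sketching the Hausdorff Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shape in $[0,L]^d$ can be turned into a vector by recording its distance to each point in a set of landmarks. To detect all Hausdorff distances above a resolution $\rho$, the number of landmarks must be polynomial in $L/\rho$. We show that a different sketch needs exponentially fewer coordinates. For fixed $d$, shapes with $k$ semialgebraic pieces embed into $\ell_\infty$ with constant distortion, in dimension polynomial in $k$ and $\log(L/\rho)$. For polygonal trajectories the distortion is $3+\varepsilon$, and every distortion below $3$ requires dimension $\Omega(L/\rho)$. For unions of $m$-dimensional simplices with $1\le m<d$, the best distortion is $\Theta(m)$: it lies between $m$ and $4m-1+\varepsilon$. We also obtain approximate near neighbor search for trajectories, polygons and meshes under the Hausdorff distance.

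## 1 Introduction

Phillips and Tang [PT19] represent a geometric object $A\subset\mathbb R^d$ by its MinDist sketch, the vector of values $\operatorname{dist}(q_i,A)$ at landmarks $q_1,q_2,\dots$. Shapes can then be compared, clustered and searched as vectors. They study how many landmarks preserve the Euclidean distance between these vectors. For shapes in $[0,L]^d$ and distances at least $\rho$, their bounds are polynomial in $L/\rho$.

If every point is a landmark and the maximum norm is used, the sketch gives exactly the Hausdorff distance,
$$d_H(A,B)=\sup_q|\operatorname{dist}(q,A)-\operatorname{dist}(q,B)|.$$
Fixed landmarks cannot approximate it cheaply. In the plane, any $o((L/\rho)^2)$ landmarks miss some square of side $2\rho$. As in the lower bound of [PT19], they cannot distinguish the boundary of that square from the same boundary with a segment running to its center.

This paper asks whether that cost is inherent in turning shapes into vectors. A *$(\rho,D)$-sketch of size $N$* for a class $\mathcal J$ is a map $F:\mathcal J\to\mathbb R^N$ such that for all $A,B\in\mathcal J$,
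$$\|F(A)-F(B)\|_\infty\le d_H(A,B),$$
and
$$\|F(A)-F(B)\|_\infty\ge d_H(A,B)/D\qquad\text{whenever } d_H(A,B)\ge\rho .$$
We call $D$ the distortion. One map must serve all pairs in the class.

We consider two classes of nonempty subsets of $[0,L]^d$.

- $\mathcal P_{k,m}$, for $1\le m\le d$, consists of unions of at most $k$ simplices of dimension at most $m$. It contains trajectories for $m=1$, and polygons and triangle meshes for $m=2$.
- $\mathcal S_k$ consists of unions of at most $k$ compact semialgebraic sets of *constant complexity*, meaning that each is defined by $O(1)$ polynomial inequalities of degree $O(1)$. It contains spline curves and surfaces.

The pieces may intersect and may be arbitrarily thin.

Throughout, $d$ is constant, $\varepsilon\in(0,1)$ and $L\ge2\rho$. We put
$$T=\lceil Ck\varepsilon^{-1}\log_2(L/\rho)\rceil$$
for a sufficiently large constant $C$, and write $\mathrm{poly}$ for $T^{O(1)}$. The exponent depends on $d$ and on the complexity of a piece, and we do not optimize it. In statements that do not mention $\varepsilon$, take $\varepsilon=1/2$.

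### 1.1 Our Results

All of these shapes have constant-distortion sketches of size $\mathrm{poly}$. There is also a threshold on the distortion, below which the size must be a power of $L/\rho$, even for constant $k$.

| Shapes in $\mathbb R^d$, $d\ge 2$ | Size $\mathrm{poly}$ suffices for | Size $(L/\rho)^{\Omega(1)}$ is needed for |
|---|---|---|
| trajectories, unions of segments | $D=3+\varepsilon$ | $D<3$ |
| unions of $m$-simplices, $m<d$ | $D=4m-1+\varepsilon$ | $D<m$ |
| semialgebraic shapes | $D=d^{O(d)}$ | $D<d-1$ |

The upper bounds are Theorems 3.1 and 4.1, and the lower bounds are Theorems 5.1 and 5.2. The threshold is therefore exactly $3$ for trajectories, and is determined within a factor of $4$ for simplices. Some dependence on the resolution must remain, since every constant distortion requires size $\Omega(k\log(L/(k\rho)))$.

The sketch of distortion $4d-1+\varepsilon$ for unions of simplices can be computed in polynomial time. It gives $O(\log\log T)$-approximate near neighbor search, with space almost linear and query time polylogarithmic in the number of shapes (Corollary 3.1). For the other sketches we prove existence only.

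### 1.2 Connections to Earlier Work, and the Main Challenge

**Embeddings of the Hausdorff distance.** The closest results concern finite point sets. Farach-Colton and Indyk [FI99] embed $s$-point sets into $\ell_\infty$ with distortion $1+\varepsilon$. For fixed $d$, their dimension is polynomial in $s$, $1/\varepsilon$ and $\log(L/\rho)$. Kovalev [Kov12] and Backurs and Sidiropoulos [BS16] remove the dependence on the resolution, the latter with distortion and dimension $s^{O(s+d)}$. To apply these results to an $m$-dimensional shape, one must sample it with about $(L/\rho)^m$ points.

For continuous shapes, Brüning et al. [BCDH23] treat proximity problems through polynomial sign conditions, and Ebbens, Lu and Munteanu [ELM26] reduce the ambient dimension. We know of no earlier constant-distortion sketch of size subpolynomial in $L/\rho$, even for planar trajectories.

**Dimension reduction in $\ell_\infty$.** General $n$-point metrics need $n^{\Omega(1/D)}$ coordinates [Mat96], and our classes have $(L/\rho)^{\Theta(k)}$ distinguishable members when $L/\rho$ is large. Sparse nonnegative vectors behave much better, since they can be shortened by taking maxima over hash buckets. This idea is used in [FI99] and developed by Silwal, Woodruff and Zhang [SWZ25]. It is our last step, so the task is to represent a shape by a sparse vector that depends on it in a Lipschitz way.

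**Cell decompositions.** For one shape, classical methods [Col75, BPR06] cut space into few cells on which its distance function is nearly constant. The difficulty is that these cells are unstable. Two nearby shapes can have unrelated vertices and faces, and so unrelated cells. Grid cells are stable, but too many of them are needed along a slanted face.

Our main contribution is a decomposition that is both small and stable. We refine a cell only near a feature that every nearby shape must also have. Lemma 3.1 is a linear analogue of the vector fields in Mostowski's Lipschitz stratifications [Mos85]. We also use the ball-growing partitions of Awerbuch and Peleg [AP90].

## 2 From Stable Covers to Sketches

Write $t_+=\max(t,0)$. We use McShane's theorem [McS34]: a real $1$-Lipschitz function on a subset of a metric space extends to a $1$-Lipschitz function on the whole space. Applied to each coordinate, it also extends maps into $\ell_\infty$.

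Let $\mathcal F$ be a class of functions $\mathbb R^m\to[0,H]$ with $H=O(1)$, under the sup norm. A *$\Delta$-stable cover* of $\mathcal F$ is a collection of $2^{\mathrm{poly}}$ nonempty regions $\sigma\subset\mathbb R^m$, each with a $1$-Lipschitz weight $\alpha_\sigma:\mathcal F\to[0,1]$. For every $f\in\mathcal F$ we require:

- **(S1)** At most $\mathrm{poly}$ of the weights $\alpha_\sigma(f)$ are nonzero.
- **(S2)** Every $p\in[0,1]^m$ outside a set of volume $\mathrm{poly}\cdot2^{-T}$ lies in a region $\sigma$ with $\alpha_\sigma(f)=1$ and $\inf_\sigma f\ge f(p)-\Delta$.

When $f$ is a distance function, $\inf_\sigma f$ is the MinDist value of the region $\sigma$. The regions act as landmarks, and each shape switches on only a few of them.

**Lemma 2.1.** *Suppose $\mathcal F$ has a $\Delta$-stable cover. Then there is a $1$-Lipschitz map $G:\mathcal F\to[0,1]^{\mathrm{poly}}$ such that $\|G(f)-G(g)\|_\infty=1$ whenever $f-g\ge\Delta+1+\varepsilon$ on a subset of $[0,1]^m$ of volume at least $2^{-T/2}$.*

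*Proof.* For each region $\sigma$ and each $\theta\in\varepsilon\mathbb Z\cap[0,H]$, define
$$x_{\sigma,\theta}(f)=\min\{\alpha_\sigma(f),\,(\textstyle\inf_\sigma f-\theta)_+\}.$$
These functions are $1$-Lipschitz, and at most $S=\mathrm{poly}$ of them are nonzero at any $f$.

Let $f,g$ be as in the statement. Since $T$ is large, some $p$ covered by (S2) for $f$ has $f(p)-g(p)\ge\Delta+1+\varepsilon$. Take its region $\sigma$, and take $\theta\in[g(p),g(p)+\varepsilon)$. Then $x_{\sigma,\theta}(f)=1$ and $x_{\sigma,\theta}(g)=0$.

Name the pairs $(\sigma,\theta)$ by distinct integers $c$ of $b=\mathrm{poly}$ bits. For each of the first $2Sb$ primes $\pi$ and each residue $a$, let
$$G_{\pi,a}(f)=\max\{x_c(f):c\equiv a\pmod\pi\},$$
where an empty maximum is $0$. Let $c$ be the index found above. Fewer than $2S$ other indices $c'$ are nonzero at $f$ or $g$, and each difference $c-c'$ has at most $b$ prime factors. So some prime separates $c$ from all of them. The corresponding coordinate equals $1$ at $f$ and $0$ at $g$. ∎

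The next lemma is standard [AP90]. It allows infinite distances.

**Lemma 2.2.** *Let $R>0$. A metric space with at most $2^t$ points can be partitioned into clusters, each within distance $tR$ of its center. The clusters can be given $t+1$ colors so that distinct clusters of one color are more than $R$ apart.*

*Proof.* For each color, let $Y$ initially be the set of unclustered points. Pick $y\in Y$ and the least integer $i\ge0$ with $|Y\cap B(y,(i+1)R)|\le2|Y\cap B(y,iR)|$. Then $i\le t$. Make $Y\cap B(y,iR)$ a cluster, delete the larger ball from $Y$, and repeat. Each color clusters at least half of the remaining points. ∎

Fix $\Delta=O(1)$ and $H=\Delta+4$. Given $r>0$ and a scaled isometric embedding $\iota:\mathbb R^m\to\mathbb R^d$, associate with a shape $A$ the function
$$f_A(z)=\min\{\operatorname{dist}(\iota(z),A)/r,\ H\}.\tag{2.1}$$
Note that $\|f_A-f_B\|_\infty\le d_H(A,B)/r$.

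**Lemma 2.3.** *Let $\mathcal J$ be a class of compact subsets of $[0,L]^d$, and assume that $m=d$ or $\mathcal J=\mathcal P_{k,m}$. Suppose $\{f_A:A\in\mathcal J\}$ has a $\Delta$-stable cover for all $r$ and $\iota$. Then $\mathcal J$ has a $(\rho,\Delta+1+O(\varepsilon))$-sketch of size $\mathrm{poly}$.*

*Proof.* Put $D=\Delta+1+5\varepsilon$. Consider the $O(T)$ scales $r=(1+\varepsilon)^i\rho/D$ with $i\ge0$ and $Dr\le\sqrt d\,L$. For each scale we build a $1$-Lipschitz map that separates by at least $r$ all pairs with $Dr\le d_H(A,B)\le2Dr$. Concatenating these maps gives distortion $(1+\varepsilon)D$.

For such a pair we may assume that some $b\in B$ has $\operatorname{dist}(b,A)\ge Dr$. Suppose the cube $\iota([0,1]^m)$ has side $\Theta(L)$ and passes within $\varepsilon r$ of $b$. At its points within $2\varepsilon r$ of $b$ we have $f_A-f_B\ge\Delta+1+\varepsilon$. These points have relative volume $\Omega((\varepsilon r/L)^m)\ge2^{-T/2}$. By Lemma 2.1, the map $A\mapsto rG(f_A)$ separates the pair. If $m=d$, the single cube $[0,L]^d$ works for all pairs.

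If $m<d$, round vertices to a grid to get an $r$-net of $\mathcal P_{k,m}$ with at most $2^T$ members. Apply Lemma 2.2 with $R=(4D+3)r$, and enlarge each cluster to its $(2D+1)r$-neighborhood in $\mathcal P_{k,m}$. Every relevant pair lies in one enlarged cluster. Enlarged clusters of the same color are more than $r$ apart.

Every shape in an enlarged cluster is within $O(Tr)$ of the center shape. Put each simplex of the center shape in an $m$-flat. Translate this flat by an $\varepsilon r$-net of the ball of radius $O(Tr)$ in its orthogonal complement. In each translate take a cube of side $\Theta(L)$ containing the projection of $[0,L]^d$. These $\mathrm{poly}$ cubes pass within $\varepsilon r$ of every point of every shape in the enlarged cluster. Their maps therefore separate all of its relevant pairs.

All coordinates lie in $[0,r]$, so enlarged clusters of one color can share coordinates and the result is still $1$-Lipschitz. Extend to $\mathcal P_{k,m}$ by McShane's theorem, and concatenate over the colors. ∎

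## 3 Sketches for Trajectories and Unions of Simplices

In this section each $f\in\mathcal F$ comes with a set $\mathcal A(f)$ of at most $K=\mathrm{poly}$ affine functions. We assume that $|f(z)-f(z')|\le\varepsilon$ whenever every member of $\mathcal A(f)$ has the same sign ($-$, $0$ or $+$) at $z$ and $z'$.

The plan is to take two very close points where $f$ has very different values, and move them together in one coordinate direction after another. After $m$ directions they coincide, so some move must lose much of the difference. Such a loss locates a feature of $f$ and lets us shrink the current cell. The loss is a Lipschitz function of $f$, which makes the construction stable.

### 3.1 Moving Inside an Arrangement

For an affine function $\phi$, let $\vec\phi$ be its linear part, and let $|\phi|_X=\sup_X|\phi|$. The *level* of a nonconstant $\phi$ is the index of the last variable it involves. It is *monic* if that variable has coefficient $1$.

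A set of monic functions is *closed* if the difference of any two members of equal level is a constant or a multiple of a member. To form the *closure* of a finite set, discard constants, make the other functions monic, and add such differences from the top level down. In constant dimension this increases the size polynomially.

**Lemma 3.1.** *Let $\mathcal B$ be a finite closed set of functions on $\mathbb R^\nu$, where $\nu\le2m$, and let $X$ be nonempty and bounded. Suppose $|\phi|_X\ge b>0$ for all members of level $j$. Then there is a vector $V$ with $V_1=\dots=V_{j-1}=0$ and $V_j=4^{-m}b$ such that $|\vec\phi(V)|\le|\phi|_X$ for all $\phi\in\mathcal B$.*

*Proof.* We choose the coordinates in order so that members of level $i$ satisfy $|\vec\phi(V)|\le2^{i-2m}|\phi|_X$. This holds for $i\le j$. For $i>j$, let $\phi_0$ minimize $|\phi|_X$ among the members of level $i$, and choose $V_i$ so that $\vec\phi_0(V)=0$. If there are no such members, take $V_i=0$. For any $\phi$ of level $i$, closedness gives
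$$|\vec\phi(V)|=|(\vec\phi-\vec\phi_0)(V)|\le2^{i-1-2m}|\phi-\phi_0|_X\le2^{i-2m}|\phi|_X.\qquad∎$$

For a given $f$, define sets $\mathcal A_m,\dots,\mathcal A_1$ in this order. Put
$$\mathcal B_j=\mathcal A(f)\cup\{z_1,\dots,z_m\}\cup\textstyle\bigcup_{i>j}\mathcal A_i .$$
Consider the space of pairs $(z,q)$ of points that agree in their first $j$ coordinates. Order its variables as $z_1,\dots,z_m,q_{j+1},\dots,q_m$. On this space let $\mathcal C_j$ be the closure of
$$\{\phi(z),\ \phi(q),\ \phi(z)-\phi(q)\ :\ \phi\in\mathcal B_j\}.$$
Let $\mathcal A_j$ consist of the members of $\mathcal C_j$ of level $j$. These are $\mathrm{poly}$ functions of $z_1,\dots,z_j$. They include $z_j$ and all level-$j$ members of the closure of $\mathcal B_j$.

### 3.2 Frames and Patches

A *frame* is a sequence $(\psi_j,w_j)_{j=1}^m$. Each width $w_j$ is a power of two in $[2^{-T},1]$, and
$$\psi_j=z_j-\frac{w_j}{m}\Big(e_{j0}+\sum_{i<j}e_{ji}\frac{\psi_i}{w_i}\Big)\qquad\text{with integers } e_{ji}.\tag{3.1}$$
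We write $E$ both for the frame and for the parallelepiped $\{z:|\psi_j(z)|\le w_j\text{ for all }j\}$. Put $\|v\|_E=\max_j|\vec\psi_j(v)|/w_j$. The *root* frame has $(\psi_j,w_j)=(z_j,1)$ for all $j$. Given the first $j-1$ entries and the width $w_j$, any monic function of level $j$ can be rounded to the form (3.1), with error at most $w_j/2$ on the frame. Fix a rounding rule.

Call $E$ *aligned with $f$* if for each $j$ some $\phi_j\in\mathcal A_j$ has $|\phi_j|_E\le2w_j$. We make two observations.

- **(O1)** At most $\mathrm{poly}$ frames are aligned with $f$. Indeed, given the earlier entries, $w_j$ and $\phi_j$, the bound $|\phi_j-\psi_j|_E\le3w_j$ leaves $O(1)$ choices for the integers in (3.1).
- **(O2)** If $E$ is aligned, then $\|v\|_E=\Theta(\max_j|\vec\phi_j(v)|/w_j)$. Indeed, the matrix expressing the $\vec\phi_j/w_j$ in terms of the $\vec\psi_j/w_j$ is triangular, with unit diagonal and entries of size at most $2$.

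Let $n$ be a sufficiently large constant multiple of $K$, and let $c>0$ be a sufficiently small constant. Define
$$a_j=c\,s_1\cdots s_{j-1},\qquad s_j=4^{-m}a_j/n,\qquad \eta_j=s_{j+1}\cdots s_m .$$
All of these numbers lie in $[1/\mathrm{poly},1]$.

For $0\le j\le m$, a *$j$-patch at $p\in E$* is a pair of affine maps $P,Q:[-1,1]^j\to\mathbb R^m$ with the following properties.

- $P(y)=p+\sum_{i\le j}y_iV^{(i)}$, where $\|V^{(i)}\|_E\le1$. The first $i-1$ coordinates of $V^{(i)}$ vanish, and its $i$th coordinate is $s_iw_i$.
- For all $y$, the points $P(y)$ and $Q(y)$ agree in their first $j$ coordinates, and $\|P(y)-Q(y)\|_E\le\eta_j$.

Patches always exist: use the edge directions of $E$ and take $Q=P$. We write $|\phi|_P$ for the supremum of $|\phi|$ over the image of $P$.

The *contrast* $c_f(P,Q)$ is the largest $t$ such that $f(P(y))-f(Q(y))\ge t$ for at least a $1-j/(2m)$ fraction of the grid points $y\in[-1,1]^j\cap n^{-1}\mathbb Z^j$. Let $c_f^j(E,p)$ be the supremum of the contrast over all $j$-patches at $p$. Both quantities are $2$-Lipschitz in $f$. At the two ends,
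$$c^0_f(E,p)=\sup_{\|p-q\|_E\le\eta_0}\big(f(p)-f(q)\big),\qquad c_f^m(E,p)=0.\tag{3.2}$$

Now let $(P,Q)$ be a $(j-1)$-patch. In the coordinates $\psi_i/w_i$ with $i<j$, the linear part of $P$ is triangular. Its entries have size at most $1$, and its determinant is $s_1\cdots s_{j-1}$. So in these coordinates the image of $P$ contains a cube of side $\Omega(s_1\cdots s_{j-1})$ centered at $p$. For small enough $c$ this gives
$$|\chi|_P\ge8a_j|\chi|_E\qquad\text{for every affine function }\chi\text{ of }z_1,\dots,z_{j-1}.\tag{3.3}$$

There is a unique monic $\psi$ of level $j$ that vanishes on $P$. If $w_j>2^{-T}$, define the *successor* frame $E(P)$ as follows. It keeps the first $j-1$ entries of $E$. Its $j$th entry has width $w_j/2$ and uses the rounding of $\psi$ for that width. Its later entries are reset to $(z_i,1)$. The width sequence of $E(P)$ is lexicographically smaller than that of $E$. If $p\in[0,1]^m$, then $p\in E(P)$.

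**Lemma 3.2.** *Let $(P,Q)$ be a $(j-1)$-patch at $p\in E$. If $E$ is aligned with $f$ and $E(P)$ is not, then $c_f^j(E,p)\ge c_f(P,Q)-2\varepsilon$.*

*Proof.* Alignment of $E(P)$ can fail only at level $j$. So every $\phi\in\mathcal A_j$ has $|\phi|_{E(P)}>w_j$, whereas $|\psi|_{E(P)}\le3w_j/4$. The function $\phi-\psi$ involves only $z_1,\dots,z_{j-1}$, and the two frames have the same projection to these coordinates. Hence $|\phi-\psi|_E>w_j/4$. Since $\psi$ vanishes on $P$, inequality (3.3) gives $|\phi|_P\ge2a_jw_j$.

Also $|\phi(P(y))-\phi(Q(y))|=|P_j(y)-Q_j(y)|\le\eta_{j-1}w_j\le a_jw_j$. Thus
$$|\phi|_P\ge a_jw_j\quad\text{and}\quad|\phi|_Q\ge a_jw_j\qquad\text{for all }\phi\in\mathcal A_j.$$
Below, $\phi_1,\dots,\phi_m$ are the functions witnessing that $E$ is aligned.

*Step 1: equalize coordinate $j$.* Apply Lemma 3.1 to the closure of $\mathcal B_j$ and the image of $Q$, with $b=a_jw_j$. We get a vector $U$ with $U_j=ns_jw_j$ and $|\vec\phi(U)|\le|\phi|_Q$ for all $\phi\in\mathcal B_j$.

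For $i>j$ we have $\phi_i\in\mathcal B_j$. Moreover $|\phi_i|_Q=O(w_i)$, because $Q$ lies in a constant dilate of $E$. For $i\le j$, the value $\vec\phi_i(U)$ is $0$ or $U_j$. So $\|U\|_E=O(1)$ by (O2). Define
$$Q'(y)=Q(y)+t(y)U,\qquad t(y)=(P_j(y)-Q_j(y))/U_j .$$
Then $|t(y)|\le\eta_j/n$. The maps $P$ and $Q'$ agree in their first $j$ coordinates, and $\|P(y)-Q'(y)\|_E=O(\eta_j/n)$.

*Step 2: move both maps together.* Apply Lemma 3.1 to $\mathcal C_j$ and the image of $(P,Q')$, with the same $b$. We get vectors $V,W\in\mathbb R^m$ whose first $j$ coordinates are $(0,\dots,0,ns_jw_j)$. For all $\phi\in\mathcal B_j$ they satisfy
$$|\vec\phi(V)|\le|\phi|_P,\qquad|\vec\phi(W)|\le|\phi|_{Q'},\qquad|\vec\phi(V-W)|\le\sup_y|\vec\phi(P(y)-Q'(y))|.$$
As in Step 1, (O2) gives $\|V\|_E=O(1)$ and $\|V-W\|_E=O(\eta_j/n)$. Since $n$ is large,
$$\hat P(y,y_j)=P(y)+y_jV/n,\qquad\hat Q(y,y_j)=Q'(y)+y_jW/n$$
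is a $j$-patch at $p$.

*Step 3: few signs change.* For $\phi\in\mathcal A(f)$ the bounds above give
$$|\phi(\hat P(y,y_j))-\phi(P(y))|\le|\phi|_P/n,\qquad|\phi(\hat Q(y,y_j))-\phi(Q(y))|\le3|\phi|_Q/n .$$
Let $\chi$ be an affine function on $[-1,1]^{j-1}$ with $M=\sup|\chi|>0$. Then $|\chi|\le3M/n$ on only an $O(1/n)$ fraction of the grid. Indeed, either $|\chi|\ge M/2$ everywhere, or some partial derivative has size at least $M/(4m)$. In the second case each grid line in that direction contains $O(1)$ such points.

Apply this to $\phi\circ P$ and $\phi\circ Q$. If one of them vanishes identically, it still vanishes after the move. So, except for an $O(K/n)\le1/(2m)$ fraction of the grid points $y$, no sign changes at either point, for any $y_j$. For those $y$, each of the two values of $f$ changes by at most $\varepsilon$. Hence $c_f(\hat P,\hat Q)\ge c_f(P,Q)-2\varepsilon$. ∎

### 3.3 The Stable Cover

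**Lemma 3.3.** *The class $\mathcal F$ has a $(4m-2+2m\varepsilon)$-stable cover.*

*Proof.* Draw an edge from each frame to each of its successors, and keep the frames reachable from the root. This graph does not depend on $f$. By (3.3), $|\psi-\psi_j|_E\le|\psi_j|_P/(8a_j)\le\mathrm{poly}\cdot w_j$. So the new integers in (3.1) are within $\mathrm{poly}$ of twice the old ones, and each frame has $\mathrm{poly}$ successors. Paths have length at most $(T+1)^m$. Every reachable frame therefore has a description of $\mathrm{poly}$ bits.

Put $\lambda_j=4$ for $j<m$, and $\lambda_m=2$. An edge $E\to E'$ that halves $w_j$ receives the weight
$$\beta_{E,E'}(f)=\frac1{\lambda_j}\sup\big(c_f(P,Q)-c_f^j(E,p)-2\varepsilon\big)_+ .$$
The supremum is over all $p\in E$ and all $(j-1)$-patches at $p$ with $E(P)=E'$. This weight is $1$-Lipschitz in $f$; for $j=m$ this uses $c_f^m=0$.

Give the root weight $1$. For any other frame, let $\alpha_E(f)$ be the maximum, over paths from the root to $E$, of the smallest edge weight on the path, capped at $1$. Cut each frame into $\mathrm{poly}$ parallelepipeds of $\|\cdot\|_E$-diameter at most $\eta_0$. These are the regions, and each inherits the weight $\alpha_E$.

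The root is aligned with $f$. By Lemma 3.2, an edge of positive weight that leaves an aligned frame ends at an aligned frame. So all frames of positive weight are aligned, and (O1) gives (S1).

For (S2), discard the points $p$ with $|\phi(p)|\le2^{1-T}$ for some $\phi\in\bigcup_j\mathcal A_j$. These functions are monic, so the discarded volume is $\mathrm{poly}\cdot2^{-T}$. For any other $p\in[0,1]^m$, choose a frame $E\ni p$ with $\alpha_E(f)=1$ and lexicographically least widths. It is aligned, so all its widths exceed $2^{-T}$.

Every patch at $p$ of dimension less than $m$ thus has a successor containing $p$. By the choice of $E$, the edge to that successor has weight less than $1$. Therefore
$$c_f^{j-1}(E,p)\le c_f^j(E,p)+\lambda_j+2\varepsilon\qquad(1\le j\le m).$$
Summing gives $c_f^0(E,p)\le4m-2+2m\varepsilon$. By (3.2), a region of $E$ containing $p$ satisfies (S2). ∎

**Theorem 3.1.** *The class $\mathcal P_{k,m}$ has a $(\rho,4m-1+\varepsilon)$-sketch of size $\mathrm{poly}$. In particular, trajectories with $k$ segments have such a sketch with distortion $3+\varepsilon$. For $m=d$ and rational input, the sketch can be computed to $b$ bits in time polynomial in $T$, $b$ and the input length.*

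*Proof.* We check the assumption of this section for the functions (2.1). Take a polytope $Z$ with $\varepsilon^{-O(1)}$ vertices that lies between the balls of radii $1-\varepsilon/(2H)$ and $1$ about the origin. Measuring distance to $A$ with the gauge of $Z$ increases $f_A$ by an amount in $[0,\varepsilon/2]$.

Consider the polytopes $\tau+i(\varepsilon r/2)Z$, where $\tau$ is a simplex of $A$ and $1\le i\le\lceil2H/\varepsilon\rceil$. Let $\mathcal A(f_A)$ consist of their facet functions, composed with $\iota$. The signs of these functions determine the modified $f_A$ to within $\varepsilon/2$, and so determine $f_A$ to within $\varepsilon$. Now apply Lemmas 3.3 and 2.3, and rescale $\varepsilon$.

For $m=d$ no clustering or extension is used. We explore the graph from the root along edges of positive weight, which visits $\mathrm{poly}$ frames. The statement $\beta_{E,E'}(f_A)>t$ has $O(1)$ quantified real variables and involves $\mathrm{poly}$ polynomials of constant degree. It can be decided in polynomial time by cylindrical algebraic decomposition [Col75, BPR06], with the counting conditions evaluated on each cell. Binary search then gives the edge weights to the required precision. The values $\inf_\sigma f_A$ are computed in the same way, and the hashing in Lemma 2.1 is explicit. ∎

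Indyk [Ind01] gives an $O(\log\log N)$-approximate near neighbor structure for $M$ points in $\ell_\infty^N$. For any fixed $\gamma>0$, it uses space $M^{1+\gamma}N^{O(1)}$ and query time $(N\log M)^{O(1)}$. We apply it to the sketches.

**Corollary 3.1.** *Fix $\gamma>0$. Any $M$ shapes in $\mathcal P_{k,d}$ can be stored in space $M^{1+\gamma}\cdot\mathrm{poly}$ to answer the following query. Given $A\in\mathcal P_{k,d}$ within Hausdorff distance $\rho$ of some stored shape, return a stored shape within distance $O(\rho\log\log T)$. The query time is polynomial in $T$, $\log M$ and the bit length of $A$.*

## 4 Sketches for Semialgebraic Shapes

Curved features cannot be followed by straight patches. We follow them along arcs instead, and use continuity to trap the features of one function between those of another.

Call a set in a constant number of variables *tame* if it is a Boolean combination of $\mathrm{poly}$ polynomial inequalities of degree $O(1)$. A function is tame if its graph is. We use two classical facts [Col75, BPR06].

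- **(F1)** A first-order formula with $O(1)$ real variables, built from $\mathrm{poly}$ tame sets, defines a tame set. In particular, suprema and infima over $O(1)$ variables preserve tameness.
- **(F2)** For $s$ polynomials of constant degree in $O(1)$ variables, there is a cylindrical decomposition into $s^{O(1)}$ cells of constant complexity, on each of which all signs are constant. Each cell is a graph, or a band between graphs, of continuous functions over a cell of a decomposition in one fewer variable. Bands may be unbounded.

Let $|\mathcal F|\le2^T$, and write $f\sim g$ if $\|f-g\|_\infty\le1$. An assignment of lists $f\mapsto\mathcal L(f)$ is *locally sparse* if $|\bigcup_{g\sim f}\mathcal L(g)|\le\mathrm{poly}$ for every $f$.

An *arc* is a continuous semialgebraic map $[0,1]\to\mathbb R^m$. A *cost* assigns to each $f$ a function $\omega_f$ from arcs to $[0,O(1)]$, subject to three conditions.

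- **(C1)** If $f\sim g$, then $|\omega_f-\omega_g|\le1$.
- **(C2)** On arcs of any given constant complexity, $\omega_f$ is a tame function of the coefficients defining the arc.
- **(C3)** For each $f$ there is a partition of $\mathbb R^m$ into $\mathrm{poly}$ tame sets, such that $\omega_f$ vanishes on every arc contained in one part.

A *star* in $\mathbb R^m$ is a set together with a center and a specified path from the center to each of its points. Each path consists of $m$ arcs. The set and the whole family of paths have constant complexity. A star is *$c$-cheap for $f$* if $\omega_f\le c$ on all of these arcs.

**Lemma 4.1.** *There is a constant $C_m=(m+1)^{O(m)}$, depending only on $m$, with the following property. For every cost on $\mathbb R^m$ there are locally sparse lists $\mathcal L(f)$ of stars that are $C_m$-cheap for $f$ and cover $[0,1]^m$ up to volume $\mathrm{poly}\cdot2^{-T}$.*

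*Proof.* We use induction on $m$. All implied constants depend only on $m$ and on the constants in the definition of the cost. For $m=0$ there is one star, and $C_0=0$. For $m\ge1$ write points as $(y,x)\in\mathbb R^{m-1}\times\mathbb R$, and put
$$b=(m-1)(2C_{m-1}+2),\qquad\theta=3b+3 .$$

Let $h$ range over the powers of two in $[2^{-T},2]$. Define $u_h^f(y,x)$ as the supremum of $\omega_f$ over linearly parametrized segments in $\{y\}\times[x-h,x+h]$. This function is tame, and it changes by at most $1$ when $f$ is replaced by some $g\sim f$.

The partition in (C3) has $\mathrm{poly}$ breakpoints on each vertical line. Call the components of the union of their open $2h$-neighborhoods *brackets*. Each bracket has length at most $\Lambda h$, for a fixed $\Lambda=\mathrm{poly}$. The function $u_h^f$ vanishes outside the brackets, and in particular at their endpoints.

*Step 1: base stars over which features can be followed.* Let $\gamma$ be an arc in $\mathbb R^{m-1}$. An *$h$-lift* of $\gamma$ is a pair of continuous functions $x^-,x^+:[0,1]\to\mathbb R$ with $0\le x^+-x^-\le\Lambda h$. We require $(x^-,x^+)=s\circ\gamma$ for a semialgebraic map $s$ whose complexity is at most a constant chosen below. The *drift* of the lift is the larger of the oscillations of the two functions $t\mapsto u_h^f(\gamma(t),x^\pm(t))$.

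Prescribe $h$, an endpoint of $\gamma$, and a pair of heights over it with $0\le x^+-x^-\le\Lambda h$. Take the infimum of the drift over the $h$-lifts through this pair. Let $\tilde\omega_f(\gamma)$ be the supremum of these infima over all prescriptions. We claim that $\omega'_f=\frac12(\tilde\omega_f-1)_+$ is a cost.

Condition (C1) is immediate, and (C2) follows from (F1). For (C3), apply (F2) in the variables $(y,x^-,x^+)$. Choose the decomposition so that, for every $h$, each cell determines both values $\lfloor u_h^f(y,x^\pm)\rfloor$ and whether $0\le x^+-x^-\le\Lambda h$. Through each point of a cell passes a continuous section over the base cell in $\mathbb R^{m-1}$. To construct it, keep the relative position between the walls of each band, or the distance to the only wall of an unbounded band. A coordinate with no walls is kept constant.

These sections have constant complexity, and we allow $s$ to have that complexity. An arc inside one base cell then has lifts of drift at most $1$ for every prescription. This proves (C3).

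By induction we obtain locally sparse lists $\mathcal L'(f)$ for $\omega'$. Along a path of a star in $\mathcal L'(f)$, in either direction, any prescribed pair can be lifted arc by arc so that both values of $u_h^f$ stay within $b$ of their initial values. A single height can be lifted too, by taking one member of a pair.

In particular, the endpoints of a bracket lift to two curves on which $u_h^f\le b$. A continuous curve on which $u_h^f>b$ cannot cross either of them. This gives the trapping property:

> $(*)$ Let $\sigma'\in\mathcal L'(f)$ and $y\in\sigma'$. Consider continuous lifts of the path to $y$ that start in one bracket of $f$ and have $u_h^f>b$ throughout. Their final heights are all within $\Lambda h$ of each other.

*Step 2: locally sparse lists of bands.* Fix $g$, a star $\sigma'\in\mathcal L'(g)$ and $h$. In each bracket over the center that contains a point with $u_h^g\ge2b+3$, choose one such point. For $y\in\sigma'$, consider the arc-by-arc lifts of the path to $y$ that start at this point and have $u_h^g\ge b+3$ throughout. Such lifts exist. Let $\psi(y)$ be the infimum of their final heights. By $(*)$ and (F1), $\psi$ is a finite tame function on $\sigma'$. Call it a *sheet* of $g$. Sheets have two properties.

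First, suppose $y\in\sigma'$ and $u_h^g(y,x)\ge\theta$. Then $|x-\psi(y)|\le\Lambda h$ for some sheet $\psi$. To see this, lift $x$ backwards to the center, keeping $u_h^g\ge2b+3$. The lift arrives in a bracket with a chosen point, and $(*)$ applies.

Second, fix $f$, $\sigma'$ and $h$, and consider all $g\sim f$ with $\sigma'\in\mathcal L'(g)$. Their sheets fall into $\mathrm{poly}$ groups, each of diameter at most $\Lambda h$ in the sup metric. To see this, fix one such function $g_0$. Since $|u_h^g-u_h^{g_0}|\le2$, the lifts defining a sheet of $g$ have $u_h^{g_0}\ge b+1$. Group the sheets by the bracket of $g_0$ in which they start, and apply $(*)$ to $g_0$.

For each $\sigma'$ and $h$, apply Lemma 2.2 with $R=\Lambda h$ to the sheets of all functions in $\mathcal F$. There are at most $2^T\cdot\mathrm{poly}$ of them. Replace each sheet by the center of its cluster, which moves it by $O(T\Lambda h)$. A group meets at most one cluster of each color, so the replaced sheets form locally sparse lists.

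By (F2), the graph of each center is covered by the graphs of $\mathrm{poly}$ functions $\zeta$ of constant complexity. Fix these once for each center, and extend them by zero to $\mathbb R^{m-1}$.

A *band* is a pair $(\xi,w)$ of a function and a width. Let $\mathcal W(g)$ contain the band $(0,1)$ and all bands $(\zeta+ih/4,\,h/4)$. Here $\zeta$ comes from a sheet of $g$ at a scale $h\ge2^{2-T}$, and $i$ is an integer with $|i|=O(T\Lambda)$. These lists are locally sparse.

Let $p=(y,x)\in[0,1]^m$ have $y$ covered by $\mathcal L'(g)$ and $u^g_{2^{1-T}}(p)<\theta$. This excludes volume $\mathrm{poly}\cdot2^{-T}$. We claim that some $(\xi,w)\in\mathcal W(g)$ satisfies
$$|x-\xi(y)|\le w\qquad\text{and}\qquad u_w^g(y,\xi(y))<\theta.\tag{4.1}$$
Take the largest power of two $w\le1$ with $u_{2w}^g(p)<\theta$. If $w=1$, use the band $(0,1)$. Otherwise $u_{4w}^g(p)\ge\theta$, and the first property of sheets, with $h=4w$, gives a band with $|x-\xi(y)|\le w$. In both cases $u_w^g(y,\xi(y))\le u_{2w}^g(p)<\theta$.

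*Step 3: cutting bands into cheap stars.* For each band $(\xi,w)$ we define another cost on $\mathbb R^{m-1}$. If $\hat\gamma=(\gamma,\xi\circ\gamma)$ is continuous, put
$$\omega''_f(\gamma)=\max\Big\{\omega_f(\hat\gamma),\ \tfrac12\big(\operatorname{osc}_{\hat\gamma}u_w^f-1\big)_+\Big\}.$$
Otherwise put $\omega''_f(\gamma)=C_{m-1}+1$. Conditions (C1) and (C2) hold as before. For (C3), use cells on which $\xi$ is continuous, the point $(y,\xi(y))$ stays in one part of the partition for $\omega_f$, and $\lfloor u_w^f(y,\xi(y))\rfloor$ is constant. Induction gives locally sparse lists $\mathcal L''_{\xi,w}$.

Take any $(\xi,w)\in\mathcal W(g)$, and any $\sigma''\in\mathcal L''_{\xi,w}(g)$ containing a point $y$ with $u_w^g(y,\xi(y))<\theta$. Put the set
$$\{(y,x):y\in\sigma'',\ |x-\xi(y)|\le w\}$$
in $\mathcal L(g)$. Its paths follow those of $\sigma''$ along the graph of $\xi$, and end with one vertical segment.

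The lifted arcs are continuous and cost at most $C_{m-1}$. Passing through the center shows that $u_w^g(y,\xi(y))\le\theta+2b$ on all of $\sigma''$, which bounds the cost of the vertical segment. So we may take $C_m=5b+3$. The lists $\mathcal L$ are locally sparse because $\mathcal W$ and each $\mathcal L''_{\xi,w}$ are. Finally, use (4.1) and add up the volumes left uncovered in the $\mathrm{poly}$ bands of $g$. The total uncovered volume is $\mathrm{poly}\cdot2^{-T}$. ∎

**Theorem 4.1.** *The class $\mathcal S_k$ has a $(\rho,D_d)$-sketch of size $\mathrm{poly}$, where $D_d=(d+1)^{O(d)}$ depends only on $d$.*

*Proof.* First let $\mathcal J\subset\mathcal S_k$ have at most $2^T$ members, and take $m=d$ in (2.1). The functions $f=f_A$ are tame. Hence $\omega_f(\gamma)=\frac12(\operatorname{osc}_\gamma f-1)_+$ is a cost, with the partition given by the values of $\lfloor f\rfloor$. Apply Lemma 4.1. On each star in $\mathcal L(f)$, the function $f$ oscillates by at most $\Delta=2d(2C_d+1)$. The weights
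$$\alpha_\sigma(f)=\max\{(1-\|f-g\|_\infty)_+:\sigma\in\mathcal L(g)\}$$
make the listed stars a $\Delta$-stable cover. Lemma 2.3 gives a $(\rho/2,D)$-sketch of $\mathcal J$ with $D=O(\Delta)$.

Now take $\mathcal J$ to be a $\rho/(8D)$-net of $\mathcal S_k$. To bound its size, lay down a grid of cubes of that diameter. Whether a piece meets a given cube is a condition of constant complexity on its $O(1)$ coefficients. By (F2), a piece can meet only $(L/\rho)^{O(1)}$ different sets of cubes. So a net of size $(L/\rho)^{O(k)}\le2^T$ exists.

Extend the sketch from the net to $\mathcal S_k$. A pair at distance $\delta\ge\rho$ is then separated by at least $(\delta-\rho/(4D))/D-\rho/(4D)\ge\delta/(2D)$. ∎

## 5 Lower Bounds on Sketch Size

### 5.1 Trajectories

The classical obstruction to distortion below $3$ in $\ell_\infty$ is a complete bipartite graph with a perfect matching removed. We realize it with very simple curves.

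**Theorem 5.1.** *Consider planar trajectories with at most $k$ segments, where $k\ge4$ and $L\ge2k\rho$.*

1. *For fixed $D<3$, every $(\rho,D)$-sketch has size $\Omega(L/\rho)$.*
2. *For any $D\ge1$, every $(\rho,D)$-sketch has size $\Omega\big(k\log(L/(k\rho))/\log(2D)\big)$.*

*Proof.* (1) Choose $\lambda>0$ with $3/\sqrt{1+\lambda^2}>D$. On $[0,L]$ take $M=\lfloor\lambda L/(4\rho)\rfloor$ tent functions $t_i$ of height $1$ and half-width $2\rho/\lambda$, with nonoverlapping supports. Let $A_i$ be the graph of $\rho(1+2t_i)$, and let $B_i$ be the graph of $\rho(2-2t_i)$.

For $i\ne j$ the vertical distance between $A_i$ and $B_j$ is at most $\rho$, so $d_H(A_i,B_j)\le\rho$. The apex of $A_i$ lies $3\rho$ above $B_i$, whose slopes have size at most $\lambda$. So $d_H(A_i,B_i)\ge3\rho/\sqrt{1+\lambda^2}>D\rho$.

Thus for each $i$, some coordinate or negated coordinate $\Phi$ has $\Phi(A_i)-\Phi(B_i)>\rho$. If two indices $i\ne j$ shared the same $\Phi$, then
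$$2\rho<\big(\Phi(A_i)-\Phi(B_j)\big)+\big(\Phi(A_j)-\Phi(B_i)\big)\le2\rho .$$
Hence $2N\ge M$.

(2) Take $M=\lfloor L/(2\rho)\rfloor$ nonoverlapping tents of height and half-width $\rho$. The graphs of the sums of $s=\lfloor(k-1)/3\rfloor$ distinct tents have pairwise Hausdorff distance exactly $\rho$. Their sketches are $\rho/D$-separated and lie in a ball of radius $\rho$. Comparing volumes gives $\binom Ms\le(2D+1)^N$. ∎

### 5.2 Simplices of Higher Dimension

Here we split a random flag of flats between two shapes, and show that one coordinate rarely detects a small shift of one shape against the other. Fourier estimates play a similar role in the lower bound of Hatami, Hosseini and Lovett for points and halfspaces [HHL20].

**Theorem 5.2.** *Fix $2\le m<d$ and $D<m$. There is a constant $k$ such that every $(\rho,D)$-sketch of $\mathcal P_{k,m}$ has size $\Omega\big((L/\rho)^{1/(2m+1)}\big)$.*

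*Proof.* Scale so that $L=1$, and assume that $\rho$ is small. Let $u_1,\dots,u_m$ be a uniformly random orthonormal basis of $\mathbb R^m$, and let $U_i=\operatorname{span}(u_1,\dots,u_i)$. For $p\in(0,1)^m$ and $0\le i\le m$, define
$$W_i(p)=\big((p+U_i)\cap[0,1]^m\big)\times[0,(m-i)\rho]\subset\mathbb R^{m+1}.$$
The set $W_m$ is the fixed floor $[0,1]^m\times\{0\}$. Let $A(p)$ be the union of the floor and the $W_i(p)$ with $i$ even. Define $B(p)$ in the same way with $i$ odd. Both are unions of $O(1)$ simplices of dimension at most $m$, and both depend continuously on $p$ and the basis.

Each $W_i(p)$ with $i<m$ lies within $\rho$ of $W_{i+1}(p)$. So $d_H(A(p),B(p))\le\rho$. Put $v=m\rho\,u_m$. The point $(p+v,m\rho)$ of $A(p+v)$ is at distance at least $m\rho$ from the floor and from $(p+U_{m-1})\times\mathbb R$. So $d_H(A(p+v),B(p))\ge m\rho$.

Let $\gamma=m/D-1$, and translate the sketch so that it vanishes at the floor. Whenever $p,p+v\in(0,1)^m$, there are a coordinate or negated coordinate $\Phi$ and a multiple $\theta$ of $\gamma\rho$ such that
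$$\Phi(B(p))\le\theta\qquad\text{and}\qquad\Phi(A(p+v))>\theta+\rho .$$
All values of $\Phi$ on these shapes lie in $[-m\rho,m\rho]$, so only $O(N)$ pairs $(\Phi,\theta)$ are needed.

Fix a smooth nonzero function $\chi\ge0$ with compact support in $(0,1)^m$. For each pair $(\Phi,\theta)$ put
$$a(p)=\chi(p)\mathbf 1[\Phi(A(p))>\theta+\rho],\qquad b(p)=\chi(p)\mathbf 1[\Phi(B(p))\le\theta],$$
and let $I=\mathbb E\int a(p+v)b(p)\,dp$. The sum of $I$ over all pairs is at least $\mathbb E\int\chi(p+v)\chi(p)\,dp=\Omega(1)$. It therefore suffices to prove $I=O(\rho^{1/(2m+1)})$.

Since $\Phi$ is $1$-Lipschitz, $ab=0$ everywhere. Plancherel's theorem then gives
$$I\le\mathbb E\int|\hat a(\xi)|\,|\hat b(\xi)|\,\min\{2,\,2\pi m\rho\|\xi\|\}\,d\xi .$$
Both $a$ and $b$ have $L^2$ norm $O(1)$. Let $R\ge2$, and let $\ell_i$ be the length of the projection of $\xi$ to $U_i$. Every $\xi$ falls into at least one of the following cases.

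*Case 1: $\ell_m\le R^m$.* Here $\|\xi\|\le R^m$, so the contribution is $O(R^m\rho)$.

*Case 2: $\ell_1>R$.* The shape $B(p)$ does not change when $p$ moves along $u_1$. So $\|\partial_{u_1}b\|_2=O(1)$, which means that $\int\ell_1^2|\hat b|^2=O(1)$. By Cauchy–Schwarz, the contribution is $O(1/R)$.

*Case 3: $\ell_i\le R^i$ and $\ell_{i+1}>R^{i+1}$ for some $1\le i<m$.* Fix $\xi$ and condition on all the subspaces except $U_i$. Then $u_i$ is uniform on the unit circle of the plane $U_{i+1}\cap U_{i-1}^\perp$. This case can occur only if the projection of $\xi$ to that plane has length at least $R^{i+1}/2$, and it requires $|\xi\cdot u_i|\le R^i$. Its conditional probability is therefore $O(1/R)$. One of $a$ and $b$ does not depend on $U_i$. For that function, the expected squared Fourier mass on this case is $O(1/R)$. By Cauchy–Schwarz, the contribution is $O(R^{-1/2})$.

Altogether $I=O(R^m\rho+R^{-1/2})$. Taking $R=\rho^{-2/(2m+1)}$ completes the proof. ∎

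## 6 Conclusion

Fixed landmarks need polynomially many coordinates in $L/\rho$ to capture the Hausdorff distance. If each shape instead activates a few landmark regions in a stable way, polylogarithmically many coordinates give constant distortion for all shapes of bounded algebraic complexity. Some distortion is unavoidable at this size. The threshold is exactly $3$ for trajectories, and it grows linearly with the dimension of the simplices.

Several questions remain open. We do not know the exact threshold for $m\ge2$, or whether curved shapes also admit distortion $O(d)$. The exponents in our size bounds grow quickly with $d$, while the lower bound is only of order $k\log(L/(k\rho))$. Finally, it would be useful to compute the $(3+\varepsilon)$-distortion sketch of a trajectory in polynomial time.

## References

- **[AP90]** B. Awerbuch and D. Peleg. Sparse partitions. *FOCS*, 1990.
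- **[BS16]** A. Backurs and A. Sidiropoulos. Constant-distortion embeddings of Hausdorff metrics into constant-dimensional $\ell_p$ spaces. *APPROX/RANDOM*, 2016.
- **[BPR06]** S. Basu, R. Pollack and M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd edition. Springer, 2006.
- **[BCDH23]** F. Brüning, S.-W. Cheng, A. Driemel and H. Huang. Solving proximity problems for polygonal shapes via polynomials. arXiv:2308.05998.
- **[Col75]** G. E. Collins. Quantifier elimination for real closed fields by cylindrical algebraic decomposition. *Automata Theory and Formal Languages*, LNCS 33, 1975.
- **[ELM26]** M. Ebbens, J. Lu and A. Munteanu. Dimension reduction for curves: simplified and generalized. arXiv:2607.03112.
- **[FI99]** M. Farach-Colton and P. Indyk. Approximate nearest neighbor algorithms for Hausdorff metrics via embeddings. *FOCS*, 1999.
- **[HHL20]** H. Hatami, K. Hosseini and S. Lovett. Sign rank vs discrepancy. *CCC*, 2020.
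- **[Ind01]** P. Indyk. On approximate nearest neighbors under $\ell_\infty$ norm. *J. Comput. Syst. Sci.* 63(4):627–638, 2001.
- **[Kov12]** L. V. Kovalev. Symmetric products of the line: embeddings and retractions. arXiv:1212.1698.
- **[Mat96]** J. Matoušek. On the distortion required for embedding finite metric spaces into normed spaces. *Israel J. Math.* 93, 1996.
- **[McS34]** E. J. McShane. Extension of range of functions. *Bull. Amer. Math. Soc.* 40, 1934.
- **[Mos85]** T. Mostowski. Lipschitz equisingularity. *Dissertationes Math.* 243, 1985.
- **[PT19]** J. M. Phillips and P. Tang. Sketched MinDist. arXiv:1907.02171.
- **[SWZ25]** S. Silwal, D. P. Woodruff and Q. Zhang. Beyond worst-case dimensionality reduction for sparse vectors. arXiv:2502.19865.
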